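# Ruelle Decay and Its Breakdown in the Quantum Baker's Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the trace correlation functions of the generalized quantum baker's map follow their classical Ruelle expansions until twice the Ehrenfest time. For $s$ equal strips and dimension $N$, the error at time $t$ is $O\big((\log N)^7(1/N+s^t/N^2)\big)$, and both terms are attained up to logarithms. For $N=s^k$, a correlation that vanishes classically returns to the value $1-1/s$ at $t=2k-1$. The main tool is a trace-norm estimate for the semiclassical propagator.

## I. Introduction

Jordan and Srednicki [1] argued that $N^{-1}{\rm Tr}\,BU^tAU^{-t}$, for the quantum baker's map $U$ [2], equals the classical correlation of $A$ and $B$ up to $O(1/N)$. They inferred that a Ruelle resonance $e^{-\gamma}$ stays visible until $t_{\log}=(\log N)/\gamma$. Their argument is heuristic and does not track how the error grows with $t$. We bound this error at all times, prove the predicted duration for equal strips, and show that $O(1/N)$ must be corrected even at $t=1$.

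The closest rigorous work treats two equal strips. In ref. [3], extending ref. [4], an Egorov theorem was proved for observables supported away from the discontinuities, for times of the order of the Ehrenfest time $\log_2N$. It yields a quantum variance $O(1/\log N)$. In ref. [5], the entries of $U^t$ were estimated below that time. Our estimates allow arbitrary widths and observables that meet the discontinuities, and for equal strips they are optimal up to logarithms.

Several of our ingredients have precedents. The semiclassical sum over symbolic words was developed in refs. [6,7], and refs. [6,8] give numerical evidence that it remains accurate for much longer than we can prove. Logarithmic diffraction terms were found in ${\rm Tr}\,U^t$ in ref. [9]. Dimensions $2^k$ are known to behave anomalously and to be tied to bit reversal [10]. Sharing the evolution between two observables to double the accessible time is a standard device; see ref. [11] for logarithmic time scales in quantized maps.

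Secs. II and III set up the classical and quantum maps. Sec. IV derives the error bound, Sec. V shows that it is sharp, and Sec. VI concludes. Two longer calculations are placed in the Appendices.

## II. The classical map

Fix $s\ge2$ widths $w_a>0$ with sum one. Let $e_a=\sum_{b<a}w_b$ and $f_a(x)=e_a+w_ax$. The baker's map is ${\cal M}(f_a(q),p)=(q,f_a(p))$.

For a word $\sigma=a_1\ldots a_n$ with reversal $\bar\sigma$, put
$$f_\sigma=f_{a_1}\circ\cdots\circ f_{a_n},\qquad w_\sigma=w_{a_1}\cdots w_{a_n},\qquad x_\sigma=f_\sigma(0),\qquad y_\sigma=f_{\bar\sigma}(0).$$
The interval $I_\sigma=f_\sigma([0,1))$ is a *cylinder*, and ${\cal M}^n(f_\sigma(q),p)=(q,f_{\bar\sigma}(p))$. We write ${\bf 1}^n$ and ${\bf s}^n$ for the constant words in the first and last letters.

An *observable* is a superposition $A=\int 1_R\,d\mu(R)$ of indicators of rectangles $R=I\times J$. Let $\|A\|_*$ be the infimum of the total variations of such complex measures $\mu$. Integrating $\partial_qA$, $\partial_pA$ and $\partial_q\partial_pA$ shows that every $C^2$ function on the closed square is an observable. Periodicity is not required.

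The classical correlation is
$$C(t)=\int B(x)\,A({\cal M}^{-t}x)\,dx .$$
Its Ruelle resonances are $u_\ell=e^{-\gamma_\ell}=\sum_aw_a^{\ell+1}$. If ${\cal P}_\ell$ is the orthonormal Legendre polynomial on $[0,1]$ and $A=B={\cal P}_\ell(q)$, then $C(t)=u_\ell^{|t|}$ [1,12].

Our bounds involve
$$\lambda=-\sum_aw_a\log w_a,\qquad \Gamma=\max\{s,(w_1w_s)^{-1/2}\},\qquad S_n=\sum_{|\sigma|=n}\min(w_\sigma,1/N).$$
The sequence $S_n$ is nondecreasing, and $S_0=1/N$. For equal strips, $\Gamma=e^\lambda=s$.

Throughout, $L=\log N$, $E(x)=e^{2\pi ix}$, and $|x|_{\mathbb T}$ is the distance from $x$ to the integers. Unless indicated, implied constants depend only on a lower bound for the widths, which may themselves vary with $N$.

## III. The quantum map

Assume that each $Nw_a$ is an integer. Positions and momenta take the values $q=(j+\nu_1)/N$ and $p=(j+\nu_2)/N$, with $0\le j<N$ and $0\le\nu_1,\nu_2<1$. Their overlap is $\langle q|p\rangle=N^{-1/2}E(Nqp)$. The propagator [1,2] is
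$$\langle p|U|q\rangle=e^{i\phi_a}(Nw_a)^{-1/2}E\big(-N(p-e_a)(q-e_a)/w_a\big)\quad\text{if } q,p\in I_a,$$
and is zero when $q$ and $p$ lie in different strips. The phases $\phi_a$ are arbitrary.

Let $Q_I$ and $P_J$ project onto $q\in I$ and $p\in J$, and abbreviate $Q_a=Q_{I_a}$, $P_a=P_{I_a}$. Then $UQ_a=P_aU$. We quantize by
$$\hat A=\sum_{q,p}A(q,p)\,|q\rangle\langle q|p\rangle\langle p| ,$$
so a rectangle becomes $[I\times J]=Q_IP_J$. We write $\tau=N^{-1}{\rm Tr}$, and $O_1(r)$ for an operator with trace norm $\|\cdot\|_1\lesssim r$.

The antiunitary map that exchanges the position and momentum bases (and $\nu_1$ with $\nu_2$) sends $U$ to $U^{-1}$. Every estimate therefore has a *dual*, with $Q\leftrightarrow P$ and $U\leftrightarrow U^{-1}$.

Sharp cutoffs cost only a logarithm. For all intervals $I$ and $J$,
$$[Q_I,P_J]=O_1(L),\qquad Q_IUQ_a=UQ_{f_a(I)}+O_1(L).\tag{1}$$
The first estimate is a form of the logarithmic law of time-frequency limiting [13]. We prove both together.

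Let $G$ be $P_J$ or $UQ_a$ in the position basis. In the second case, label the columns by $y=f_a^{-1}(q)$. Then $G$ is a contraction whose row labels $x$ and column labels $y$ form $1/N$-separated subsets of $[0,1)$. Summing a geometric series gives
$$G(x,y)=\sum_{i=1}^2\frac{\alpha_i(x)\beta_i(y)}{N\sin\pi(y-x)}\qquad(x\ne y),$$
with bounded $\alpha_i,\beta_i$. We must bound $1_I(x)G-G1_I(y)$. It suffices to take $I=[0,c)$ and, by symmetry, to bound the block $x<c\le y$.

Delete the rows and columns within $1/N$ of $0$, $c$ or $1$, at a cost $O_1(1)$. In the rest, use
$$\frac{\pi}{\sin\pi(y-x)}=\int_{\mathbb R}\frac{e^{v(y-x)}}{1+e^v}\,dv .$$
The integrand has rank one. Up to a bounded scalar, it equals $e^{-|v|(c-x)}e^{-|v|(y-c)}$ for $v<0$ and $e^{-vx}e^{-v(1-y)}$ for $v>0$. Each factor has squared $\ell^2$ norm $\lesssim Ne^{-|v|/N}/(1+|v|)$. The block thus has trace norm $\lesssim\int e^{-|v|/N}(1+|v|)^{-1}dv\lesssim L$, which proves (1).

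Combining (1), its dual and $UQ_a=P_aU$, we find that any rectangle $R$ within one vertical strip obeys
$$U[R]U^{-1}=[{\cal M}R]+O_1(L).\tag{2}$$
Also, since ${\rm Tr}\,Q_IP_J=N^{-1}{\rm Tr}\,Q_I\,{\rm Tr}\,P_J$, any two rectangles obey
$$\tau([R][R'])=|R\cap R'|+O(L/N).\tag{3}$$

Iterating (2) produces exponentially many rectangles, each with its own error. The semiclassical sum avoids this loss. Define
$$\langle q|K_\sigma|p\rangle=c_\sigma\sqrt{w_\sigma/N}\;E\big(N(y_\sigma q+x_\sigma p+w_\sigma qp)\big),\tag{4}$$
where $c_\emptyset=1$ and $c_{\sigma b}=c_\sigma e^{i\phi_b}E(Ny_\sigma e_b)$. This is the Van Vleck amplitude of the orbit with itinerary $\sigma$, initial momentum $p$ and final position $q$.

**Theorem 1.** *For every $t\ge0$ and every word $\eta$, possibly empty, with $|\eta|\le t$,*
$$\Big\|U^tQ_{I_\eta}-\sum_{|\sigma|=t,\ \sigma\text{ begins with }\eta}K_\sigma\Big\|_1\lesssim L^{3/2}\Big(t+\sqrt{s^t/N}\Big).\tag{5}$$

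The proof is in Appendix A. While $s^t\le N$, the error is only a power of $\log N$, whereas $\|U^t\|_1=N$.

## IV. Quantum correlations

We compare $C(t)$ with
$$C_N(t)=\tau(\hat BU^t\hat AU^{-t}).$$
Exchanging $A$ and $B$ reverses time, so we take $t\ge0$. Put
$$\varepsilon(t)=\min\Big\{\frac1N+\frac{\Gamma^t}{N^2},\ S_{\lceil t/2\rceil}\Big\}.$$
Once $t$ exceeds a constant multiple of $L$, we have $\varepsilon(t)=1$ and the bounds below are trivial. We may therefore assume $t\lesssim L$.

We first show that, for all intervals $I$ and $J$,
$$\tau(Q_IU^tP_JU^{-t})=|I||J|+O\big(L^5\varepsilon(t)\big).\tag{6}$$

For the first entry in the minimum, let $K=\sum_{|\sigma|=t}K_\sigma$ and $D=K-U^t$. Replacing $U^t$ by $K$ and $U^{-t}$ by $K^\dagger$ changes the left side of (6) by at most
$$N^{-1}\big(2\|D\|_1+\|D\|_1^2\big)\lesssim L^5(1/N+s^t/N^2).$$
Now expand $\tau(Q_IKP_JK^\dagger)$ in pairs of words. Since $\sum_\sigma w_\sigma=1$, the diagonal pairs give $|I||J|+O(1/N)$. Appendix B shows that the other pairs give $O(L/N+t^2\Gamma^t/N^2)$.

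For the second entry, let $n=\lceil t/2\rceil$. By (1),
$$U^{-1}Q_IU=\sum_aQ_{f_a(I)}+O_1(L).$$
Iterate this $n$ times, discarding $f_\sigma(I)$ as soon as $w_\sigma<1/N$. A discarded projector has rank at most one, and at most $NS_n$ words survive at each step. Hence
$$U^{-n}Q_IU^n=Q_{\cal A}+O_1(L^2NS_n)$$
for a set ${\cal A}$ of positions. Taking traces gives $\tau(Q_{\cal A})=|I|+O(L^2S_n)$. Dually, $U^{t-n}P_JU^{n-t}$ equals a momentum projector $P_{\cal B}$ to the same accuracy. The identity $\tau(Q_{\cal A}P_{\cal B})=\tau(Q_{\cal A})\tau(P_{\cal B})$ completes the proof of (6).

Next let $A$ and $B$ be the indicators of $I\times J$ and $I'\times J'$. Decompose $I$ into the maximal cylinders of length at least $(\min_a w_a)/N$ that it contains. There are at most $2s$ of each depth, the depths are $O(L)$, and what remains has length $O(1/N)$. Do the same for $J'$. Up to an error $O(1/N)$, we are left with $O(L^2)$ cases in which $I=I_\eta$ and $J'=I_\zeta$.

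If $|\eta|+|\zeta|\le t$, use (2) to move $A$ forward by $|\eta|$ steps and $B$ backward by $|\zeta|$ steps, at a cost $O(L^2/N)$. They become a horizontal and a vertical strip, so (6) applies. Its main term is the classical correlation, because ${\cal M}$ maps a horizontal strip to a union of horizontal strips.

If $|\eta|+|\zeta|>t$, the two rectangles can be moved to a common time while each remains a rectangle, and (3) applies. Superposing rectangles now gives the main result.

**Theorem 2.** *For all observables $A,B$, all admissible $N$, and all $t\ge0$,*
$$\boxed{\;|C_N(t)-C(t)|\lesssim\|A\|_*\|B\|_*\,(\log N)^7\min\Big\{\frac1N+\frac{\Gamma^t}{N^2},\ S_{\lceil t/2\rceil}\Big\}.\;}\tag{7}$$

We draw three consequences.

*Twice the Ehrenfest time.* For $0\le\beta\le1$,
$$S_n\le N^{-\beta}\Big(\sum_aw_a^{1-\beta}\Big)^n=N^{-\beta}e^{n(\beta\lambda+O(\beta^2))}.$$
Let $0<\delta<1$ and take $\beta$ to be a small multiple of $\delta$. For any widths, (7) then gives
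$$C_N(t)=C(t)+O\big(\|A\|_*\|B\|_*L^7N^{-c\delta^2}\big),\qquad 0\le t\le(2-\delta)L/\lambda,\tag{8}$$
with $c>0$.

*The break time.* Let $A=B={\cal P}_\ell(q)$ with $\ell\ge1$. If $\Gamma u_\ell\le1$, then (7) gives
$$C_N(t)=u_\ell^t\big(1+O_\ell(1/L)\big),\qquad 0\le t\le(L-8\log L)/\gamma_\ell .\tag{9}$$
So the resonance persists until $t_{\log}-O(\log\log N)$. The condition $\Gamma u_\ell\le1$ holds for every $\ell\ge1$ when the strips are equal. For the widths $(\frac13,\frac23)$ studied in ref. [1], $\Gamma=3/\sqrt2$ and it holds for $\ell\ge2$. For $\ell=1$ with these widths, (7) gives the same relative error up to $(2L-8\log L)/(\gamma_1+\log\Gamma)$, which is asymptotically about $0.88\,t_{\log}$.

*Matrix elements.* Keep $A={\cal P}_\ell(q)$, and let $U|\alpha\rangle=e^{-i\theta_\alpha}|\alpha\rangle$. Take $T=\lfloor(2-\delta)L/\lambda\rfloor$ and the Fejér kernel $F_T(\theta)=\sum_{|t|<T}(1-|t|/T)e^{it\theta}$. Summing (8) against its coefficients gives, uniformly in $\omega$,
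$$\frac1N\sum_{\alpha,\beta}|A_{\alpha\beta}|^2F_T(\theta_\alpha-\theta_\beta-\omega)=\frac{1-u_\ell^2}{1-2u_\ell\cos\omega+u_\ell^2}+O_{\ell,\delta}(1/L).$$
This proves the Lorentzian law of ref. [1] at resolution $1/\log N$. As in ref. [3], we may set $\omega=0$ and use $F_T\ge0$ and $F_T(0)=T$. Letting $\delta\to0$ slowly gives
$$\frac1N\sum_\alpha|A_{\alpha\alpha}|^2\le\Big(\frac\lambda2\,\frac{1+u_\ell}{1-u_\ell}+o(1)\Big)\frac1{\log N}.$$

## V. Sharpness and revivals

We begin with one time step. Take any widths, $\nu_1=\frac12$, and $A=B={\cal P}_1(q)=\sqrt3(1-2q)$. With $M=Nw_a$,
$$|\langle x|U|f_a(y)\rangle|^2=\frac1{NM}\sum_{|n|<M}(M-|n|)\,E(n(x-y)).$$
The sum of $(1-2x)E(nx)$ over the position lattice is $0$ for $n=0$, and $i/\sin(\pi n/N)$ for $0<|n|<N$. The sum over $y$ is of the same form, with $M$ in place of $N$. Therefore
$$C_N(1)=\frac6N\sum_aw_a\sum_{n=1}^{M-1}\frac{1}{N\sin(\pi n/N)}\cdot\frac{M-n}{M\sin(\pi n/M)} .$$
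The two factors are $1/(\pi n)+O(n/N^2)$ and $(M-n)/(\pi n)+O(n/N)$. The inner sum is thus $M/6-L/\pi^2+O(1)$, and
$$C_N(1)=u_1-\frac6{\pi^2}\frac{\log N}N+O(1/N).\tag{10}$$
The error $O(1/N)$ stated in ref. [1] is too small by a logarithm.

We turn to late times. Take equal strips, $\phi_a=0$ and $N=s^k$, so that $c_\sigma=1$ for $|\sigma|\le k$. Let $Z=E(\hat q)$ and $X=E(-\hat p)$. These shift $p$ and $q$ by $1/N$, and duality exchanges them. In the rest of this section, $\approx$ means equality up to $O_1(L^4)$ for operators and up to $O(L^4/N)$ for numbers.

Let $n\le k$ and let $l$ be a positive integer with $h=ls^n/N\le1$. For $|\sigma|=n$ the number $Nhx_\sigma$ is an integer, so (4) gives
$$Z^lK_\sigma P_{[0,1-h)}=K_\sigma Z^{Nh}P_{[0,1-h)} .$$
Sum over $\sigma$, apply (5), and pass to the dual. The operator $Y=U^nX^lU^{-n}$ then satisfies
$$YQ_{[0,1-h)}\approx X^{Nh}Q_{[0,1-h)},\qquad YQ_{[1-h,1)}Y^{-1}\approx Q_{[0,h)}.\tag{11}$$
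The second relation follows from the first by unitarity.

Now take words of length $k$. Each $\sigma\ne{\bf s}^k$ begins with a unique $\eta={\bf s}^mb$ with $b\ne s$. Replacing $\eta$ by $\eta^+={\bf 1}^m(b+1)$ gives a word $\sigma^+$ with $y_{\sigma^+}=y_\sigma+1/N$. Put $\Delta_\eta=N(x_{\eta^+}-x_\eta)$. By (4), $ZK_\sigma=K_{\sigma^+}X^{\Delta_\eta}$.

Apply (5) for each of the $O(L)$ prefixes $\eta$ and $\eta^+$. The projector onto $I_{{\bf s}^k}$ has rank one, so
$$U^{-k}ZU^k\approx\sum_\eta X^{\Delta_\eta}Q_{I_\eta}\approx W.\tag{12}$$
Here $W$ permutes the position basis. If $j$ has base-$s$ digits $d_1\ldots d_k$, with $d_1$ the most significant, then $W$ adds one to $d_1$ and carries *to the right*, dropping any overflow.

Choose $A=E(lp)$ and $B=E(lq)$, with $l=1$ or $l=s+1$. Then $C(t)=0$ for all $t\ge0$, since $A\circ{\cal M}^{-t}$ depends only on $p$. Let $t=2k-r$ and $n=k-r$, so that $h=ls^{-r}$. By (11) and (12),
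$$C_N(t)\approx\tau(W^lY^{-1})\approx\frac1N\,\#\{q<1-h:\ W^l|q\rangle=|q+h\rangle\}+\tau(W^lQ_{[1-h,1)}Y^{-1}).\tag{13}$$

*The case $l=r=1$.* Every $q<1-1/s$ is counted, so the first term is $1-1/s$. Let $G_b=\sum_aQ_{I_{ab}}\approx U^{-1}Q_bU$, which fixes the second digit. By (1) and the dual of (12), $U^kXU^{-k}$ commutes approximately with $Q_b$. Hence $Y$ commutes approximately with each $G_b$. On the last strip, however, $W$ changes the second digit. Inserting $1=\sum_bG_b$ shows that the last term of (13) is $\approx0$.

*The case $l=s+1$, $4\le r\le k$.* If $q\ge1-h$, then $d_1=d_2=s-1$. The permutation $W^l$ turns these digits into $0,1$, so its image lies in $[s^{-2},1)$, outside $[0,h)$. By (11), the last term of (13) is again $\approx0$.

For the first term, adding $h$ adds one to $d_r$ and $d_{r-1}$ and carries to the left. Applying $W^l$ adds one to $d_1$ and $d_2$ and carries to the right. The first operation always changes $d_r$, and the second always changes $d_1$. The results can agree only if each carry reaches the opposite end of the block and stops there. This happens exactly when
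$$d_2=\cdots=d_{r-1}=s-1,\qquad d_1,d_r\le s-2,$$
which holds for a fraction $(s-1)^2s^{-r}$ of the positions. We have proved the following.

**Theorem 3.** *For $s$ equal strips, $\phi_a=0$ and $N=s^k$, the following correlations vanish classically but satisfy*
$$C_N(2k-1)=1-\frac1s+O(L^4/N)\qquad\text{for }A=E(p),\ B=E(q),$$
$$C_N(t)=(s-1)^2\frac{s^t}{N^2}+O(L^4/N)\qquad\text{for }A=E((s+1)p),\ B=E((s+1)q),\ \ k\le t\le2k-4 .$$

Thus, for equal strips, neither $1/N$ nor $s^t/N^2$ can be improved in (7), and the constant $2$ in (8) cannot be increased.

## VI. Conclusions

For any strip widths, quantum correlations follow the classical Ruelle decay for $t\le(2-\delta)(\log N)/\lambda$. For equal strips the worst-case error is known up to logarithms. It stays near $1/N$ until the Ehrenfest time, and can then grow like $s^t/N^2$ into a revival of order one.

The power $(\log N)^7$ is not optimized, and we do not claim that $\Gamma$ is optimal for unequal strips. All of our results average over eigenstates. The formula of ref. [1] for an individual eigenstate is not proved here.

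## Appendix A: The semiclassical propagator

For an entire function $\psi$, define
$${\cal S}\psi=N^{-1/2}\sum_q\psi(q)|q\rangle,\qquad V_a\psi(z)=e^{i\phi_a}\sqrt{w_a}\,E(Ne_az)\,\psi(f_a(z)).$$
Let $\psi_p(z)=E(Npz)$ and $V_\sigma=V_{a_n}\cdots V_{a_1}$. Induction on $n$ gives
$$V_\sigma\psi_p(z)=c_\sigma\sqrt{w_\sigma}\,E\big(N(y_\sigma z+x_\sigma p+w_\sigma zp)\big),\qquad K_\sigma|p\rangle={\cal S}V_\sigma\psi_p .$$
Let $\Psi_p$ be the sum of $V_\sigma\psi_p$ over an arbitrary set of words of length $n$, and put $\Lambda_n=L(1+s^n/N)$.

**A mean-square bound.** For $z=u+iv$ with $-1/N\le u\le1+1/N$ and $|v|\le1$, we claim that
$$\sum_p|\Psi_p(z)|^2\lesssim\frac{N\Lambda_n}{1+N|v|}\max(1,e^{-4\pi Nv}).\tag{A1}$$

We first record a large-sieve type inequality. Take distinct words of a common length at most $n$, and points $\xi_\sigma$ within $1/N$ of $I_\sigma$. Then
$$\sum_{\sigma,\sigma'}\frac{\sqrt{w_\sigma w_{\sigma'}}}{1+N|\xi_\sigma-\xi_{\sigma'}|_{\mathbb T}}\lesssim\Lambda_n.\tag{A2}$$
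To see this, cut the circle into $N$ equal cells. Let $m_c$ be the sum of $\sqrt{w_\sigma}$ over the $n_c$ words whose points lie in cell $c$. Schur's test bounds the left side by $O(L\sum_cm_c^2)$.

The cylinders are disjoint. So each cell contains $O(1)$ words with $w_\sigma\ge1/N$, and its other words have total weight $O(1/N)$. Cauchy–Schwarz on the two groups gives $\sum_cm_c^2\lesssim\sum_\sigma w_\sigma+\sum_cn_c/N\le1+s^n/N$, proving (A2).

Now let $v\ge0$ and $\xi_\sigma=x_\sigma+w_\sigma u$. A geometric sum over $p$ gives
$$\Big|\sum_pV_\sigma\psi_p(z)\overline{V_{\sigma'}\psi_p(z)}\Big|\lesssim\frac{N\sqrt{w_\sigma w_{\sigma'}}\;e^{-2\pi Nv(y_\sigma+y_{\sigma'})}}{1+N|\xi_\sigma-\xi_{\sigma'}|_{\mathbb T}+N(w_\sigma+w_{\sigma'})v}.$$
The word ${\bf 1}^n$ alone has squared $\ell^2$ norm $\lesssim N/(1+Nv)$.

Group the other words as $\sigma=\sigma_0{\bf 1}^m$, where $\sigma_0$ is nonempty and does not end in $1$. In group $m$ we have $y_\sigma\ge w_1^{m+1}$ and $w_\sigma=w_1^mw_{\sigma_0}$, and $\xi_\sigma$ lies within $1/N$ of $I_{\sigma_0}$. By (A2), this group has $\ell^2$ norm
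$$\lesssim(N\Lambda_n)^{1/2}\,w_1^{m/2}\exp(-2\pi Nvw_1^{m+1}).$$
The sum of these over $m$ is $\lesssim(N\Lambda_n)^{1/2}(1+Nv)^{-1/2}$, as required.

For $v<0$, factor $e^{2\pi N|v|}$ out of every term. The same argument then applies with $y_\sigma$, $p$ and the letter $1$ replaced by $1-y_\sigma-w_\sigma$, $1-p$ and the letter $s$. This proves (A1).

**The defect of one step.** Let $M=Nw_a$, $z_j=(j+\nu_1)/M$ and $\chi=\psi\circ f_a$. From the definition of $U$,
$$\langle q|(UQ_a{\cal S}-{\cal S}V_a)\psi\rangle=e^{i\phi_a}\sqrt{w_a/N}\,E(Ne_aq)\big(\tilde\chi(q)-\chi(q)\big),$$
where
$$\tilde\chi(q)=\frac1M\sum_{m,j=0}^{M-1}E\big((m+\nu_2)(q-z_j)\big)\chi(z_j)$$
is a trigonometric interpolant of $\chi$. Hermite's formula for the interpolation error reads
$$\tilde\chi(q)-\chi(q)=\big(E(Mq-\nu_1)-1\big)\oint\frac{E(\nu_2(q-z))\,\chi(z)\,dz}{\big(E(q-z)-1\big)\big(E(Mz-\nu_1)-1\big)}.$$
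The contour is the positively oriented boundary of $u_*\le u\le u_*+1$, $|v|\le1$, with $u_*=(\nu_1-\frac12)/N$. The poles at the $z_j$ give $\tilde\chi(q)$, and the pole at $q$ gives $-\chi(q)$. If $q=z_j$, both sides vanish.

It follows that the operator $|p\rangle\mapsto(UQ_a{\cal S}-{\cal S}V_a)\Psi_p$ is a contour integral of rank-one operators. We bound their two factors.

The vertical sides of the contour are at least $1/(2N)$ from every $q$ and every $z_j$, modulo one. So the factor depending on $q$ has squared norm
$$\lesssim\frac1N\sum_q\big(|q-u|_{\mathbb T}+|v|\big)^{-2}\lesssim\frac N{1+N|v|}.$$
The remaining factor is $\Psi_p(f_a(z))/(E(Mz-\nu_1)-1)$. On the contour, its denominator has modulus $\gtrsim\max(1,e^{-2\pi Mv})$. This cancels the exponential in (A1), so this factor has squared norm $\lesssim N\Lambda_n/(1+N|v|)$.

The trace norm of the operator is therefore
$$\lesssim\sqrt{\Lambda_n}\oint\frac{N\,|dz|}{1+N|v|}\lesssim L^{3/2}(1+s^n/N)^{1/2}.\tag{A3}$$

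**Iteration.** Let $\eta=a_1\ldots a_m$. Put $U_n=UQ_{a_n}$ for $n\le m$ and $U_n=U$ for $n>m$. Let $T_n$ be the sum of $K_\sigma$ over the words of length $n$ that agree with $\eta$ wherever both are defined. Then $T_0=1$, and (A3) bounds $\|U_{n+1}T_n-T_{n+1}\|_1$. The $U_n$ are contractions, so telescoping gives
$$\|U_t\cdots U_1-T_t\|_1\lesssim L^{3/2}\big(t+\sqrt{s^t/N}\big).$$
Finally, (1) gives $U_t\cdots U_1=U^tQ_{I_\eta}+O_1(mL)$. This proves Theorem 1.

## Appendix B: Interference between distinct words

Let $\sigma\neq\sigma'$ have length $t$ and weights $w,w'$. Define
$$H(\sigma,\sigma')=\sum_{q\in I,\,p\in J}E\big(N[(y_\sigma-y_{\sigma'})q+(x_\sigma-x_{\sigma'})p+(w-w')qp]\big).$$
The estimate needed in Sec. IV is
$$\sum_{\sigma\ne\sigma'}\sqrt{ww'}\,|H(\sigma,\sigma')|\lesssim NL+t^2\Gamma^t.\tag{B1}$$

**A single pair.** Put $\delta(\sigma,\sigma')=\min_{0\le x\le1}|f_\sigma(x)-f_{\sigma'}(x)|_{\mathbb T}$. Since the cylinders are disjoint,
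$$|f_\sigma(x)-f_{\sigma'}(x)|_{\mathbb T}\ge\min\{(1-x)w+xw',\ xw+(1-x)w'\}.\tag{B2}$$
In particular $\delta(\sigma,\sigma')\ge\min(w,w')$.

The sum over $q$ in $H$ is geometric, with ratio $E(\theta(p))$, where $\theta=f_{\bar\sigma}-f_{\bar\sigma'}$. It leaves one term for each extreme lattice point $q_*$ of $I$. Up to a constant phase, that term is
$$\frac{E\big(Np\,[f_\sigma(q_*)-f_{\sigma'}(q_*)]\big)}{1-E(\pm\theta(p))}.$$
The affine function $\theta$ avoids the integers. So $1/(1-E(\pm\theta))=\frac12\pm\frac i2\cot\pi\theta$ has supremum and total variation $\lesssim1/\delta(\bar\sigma,\bar\sigma')$. Summation by parts in $p$ gives
$$|H(\sigma,\sigma')|\lesssim\frac1{\delta(\sigma,\sigma')\,\delta(\bar\sigma,\bar\sigma')}.\tag{B3}$$

We treat the pair $\{{\bf 1}^t,{\bf s}^t\}$ separately. By (B2), $|\theta(p)|_{\mathbb T}\ge\max(w,w')\min(p,1-p)$. Hence
$$|H|\lesssim\sum_p\min\big(N,|\theta(p)|_{\mathbb T}^{-1}\big)\lesssim\frac{NL}{\max(w,w')}.$$
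This pair contributes $O(NL)$, and we exclude it from now on.

**Reduction to cores.** Write $\sigma=\eta\rho\zeta$ and $\sigma'=\eta\rho'\zeta$, where the *cores* $\rho,\rho'$ have length $r\ge1$ and differ in both their first and last letters. Then
$$\sqrt{ww'}=w_\eta w_\zeta\sqrt{w_\rho w_{\rho'}},\qquad\delta(\sigma,\sigma')\ge w_\eta\,\delta(\rho,\rho'),\qquad\delta(\bar\sigma,\bar\sigma')\ge w_\zeta\,\delta(\bar\rho,\bar\rho').$$
There are $(t-r+1)s^{t-r}$ choices of $(\eta,\zeta)$, and $s\le\Gamma$. It therefore suffices to show that, for fixed $\eta$ and $\zeta$, the cores of length $r$ contribute $O(\Gamma^r)$ to (B1).

For $r\le2$ this follows from (B2) and (B3). Otherwise write $\rho=a\kappa b$ and $\rho'=a'\kappa'b'$, with $|\kappa|=|\kappa'|=n=r-2$. Call $\kappa$ *pure* if it is ${\bf 1}^n$ or ${\bf s}^n$. Let $d(\kappa)$ be the weight of its initial run of $1$'s or of $s$'s, with $d(\kappa)=1$ if there is no such run.

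If $\kappa$ is not pure, $I_\kappa$ is at distance $\gtrsim d(\kappa)$ from both $0$ and $1$. Since $a\ne a'$ and $b\ne b'$,
$$\delta(\rho,\rho')\gtrsim d(\kappa),\qquad\delta(\bar\rho,\bar\rho')\gtrsim d(\bar\kappa).\tag{B4}$$
The initial and final runs of such a word do not overlap. Sum over their lengths $m,m'$, using $\sum_a\sqrt{w_a}\le\sqrt s$ for the other letters. With $w_*=\min(w_1,w_s)$, we obtain
$$\sum_{\kappa\text{ not pure}}\sqrt{\frac{w_\kappa}{d(\kappa)d(\bar\kappa)}}\lesssim\sum_{m+m'\le n}s^{(n-m-m')/2}\lesssim s^{n/2},\tag{B5}$$
$$\sum_{\kappa\text{ not pure}}\frac{\sqrt{w_\kappa}}{d(\kappa)d(\bar\kappa)}\lesssim(n+1)^2\max(s,1/w_*)^{n/2}\lesssim\Gamma^n.\tag{B6}$$
The last step uses the fact that $\max(s,1/w_*)^{1/2}/\Gamma$ is bounded away from one from below. There are four cases.

1. *Neither $\kappa$ nor $\kappa'$ is pure.* Take the geometric mean of (B4) for the two words. The sum factorizes, and (B5) bounds it by $O(s^n)$.

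2. *Exactly one is pure.* Apply (B4) to the other word. Then (B6) gives $O(\Gamma^n)$.

3. *Both are pure and equal.* The two points in each $\delta$ lie near the same end of different strips. Both $\delta$'s are $\gtrsim1$, and the contribution is $O(1)$.

4. *$\kappa={\bf 1}^n$ and $\kappa'={\bf s}^n$,* or the reverse, which is symmetric. By (B2), both $\delta(\sigma,\sigma')/w_\eta$ and $\delta(\bar\sigma,\bar\sigma')/w_\zeta$ are $\gtrsim w_*^n$. We show that one of them is $\gtrsim\max(w_1,w_s)^n$.

   The pair $({\bf 1}^t,{\bf s}^t)$ was excluded. After reversing the words if necessary, we may therefore assume that $\zeta$ is nonempty or $(b,b')\ne(1,s)$.

   If $b>b'$, then $b\ne1$ and $b'\ne s$. The cylinders $I_{\kappa b}$ and $I_{\kappa'b'}$ are then at distances $\gtrsim w_1^n$ and $\gtrsim w_s^n$ from $\{0,1\}$. Hence $\delta(\rho,\rho')\gtrsim\max(w_1,w_s)^n$.

   If $b<b'$, then $f_{\bar\rho}(x)$ and $f_{\bar\rho'}(x)$ lie in the closures of $I_{b1}$ and $I_{b's}$, so they differ by $\gtrsim1$. Thus $f_{\bar\sigma}(x)$ and $f_{\bar\sigma'}(x)$ differ by $\gtrsim w_\zeta$. By our assumption, their difference is also at most $1-\min_aw_a$. Hence $\delta(\bar\sigma,\bar\sigma')\gtrsim w_\zeta$.

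   In both situations (B3) bounds the contribution by $O\big((w_1w_s)^{n/2}/(w_1w_s)^n\big)=O(\Gamma^n)$.

This proves (B1).
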